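\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\per}{{\mathrm{per}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\dist}{dist}
\let\Im\undefined
\let\Re\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}

\begin{document}
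\title[Purely AC spectrum at all energies]{Purely absolutely continuous spectrum at all energies for random operators on trees of finite cone type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Laplace type operators on trees of finite cone type with independent, bounded random potentials and hopping terms. We prove that at weak disorder the entire spectrum is almost surely purely absolutely continuous. No energies are excluded and no regularity of the distributions is assumed. For the Anderson model on the regular tree with branching number $K$ we find the optimal threshold: the spectrum is purely absolutely continuous for every single site distribution on $[-\lm,\lm]$ if and only if $\lm\le(\sqrt K-1)^2/2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

We ask whether weak bounded disorder creates any singular spectrum on a tree. On $\Z^d$ it does, since the states near the spectral edges are localized. On a tree, resonances between exponentially many distant sites may prevent this.

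For regular trees, Klein \cite{Kl} showed that the spectrum stays purely absolutely continuous on compact subsets of the interior of the unperturbed spectrum. Other approaches to this regime are given in \cite{ASW,FHS,JL,JLW}. Keller, Lenz and Warzel \cite{KLW2} extended the result to trees of finite cone type and to random hopping terms. Their theorem applies to compact subsets $I$ of the unperturbed spectrum that avoid a finite set, and the admissible disorder depends on $I$. It leaves open what happens near the band edges, near the other exceptional energies, and in the spectrum created by the perturbation. For related models see \cite{AISW,ArB,Sa}.

More is known on regular trees when the potential has a sufficiently regular density. Aizenman and Warzel \cite{AW1,AW2} discovered the mechanism of resonant delocalization. For branching number $K$ and potentials with range $[-\lm,\lm]$, where
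\[
\lm<\Delta_K:=\tfrac12(\sqrt K-1)^2,
\]
they proved that the spectrum is purely absolutely continuous close to its two edges. They conjectured that at weak disorder this holds at all energies. Drogin and Smart \cite{DS} proved the conjecture for disorder below a threshold that depends on the regularity of the density. Their work also covers unbounded potentials, which we do not consider. For large $K$ and strong disorder see \cite{AL}. None of the results in this paragraph applies to singular distributions, such as Bernoulli distributions.

Here we exclude singular spectrum at all energies, on all trees of \cite[Theorem~1]{KLW2}, for arbitrary bounded distributions of independent potentials and hopping terms. On regular trees we reach the threshold $\Delta_K$ and show that it is optimal.

\subsection{The model}
We use the setting of \cite{KLW2}. Let $\A$ be a finite set of \emph{labels} and $M:\A\times\A\to\N_0$. Let $\T$ be a tree with root $o$ and labeled vertex set $V$, in which every vertex with label $j$ has exactly $M_{j,k}$ forward neighbors with label $k$. We assume:
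\begin{itemize}
\item[(M0)] $M\ge2$ in the case $\#\A=1$.
\item[(M1)] All diagonal entries of $M$ are positive.
\item[(M2)] $M$ is irreducible.
\end{itemize}
We write $S_x$ for the set of forward neighbors of $x$, $\dot x$ for its predecessor, $\T_x$ for its forward tree, $V_x$ for the vertex set of $\T_x$, and $|x|=\dist(o,x)$. For each $x$ we fix a vertex $x'\in S_x$ with the same label as $x$ and put $S_x^*=S_x\setminus\{x'\}$. The assumptions imply that $S_x^*\ne\emptyset$ and that every forward tree contains all labels. Let $d=\max_x\#S_x$.

The unperturbed operator $T$ on $\ell^2(V)$ is the adjacency matrix plus a potential $v^\per$ that depends only on the label. For $0\le\lm<1$ let
\[
(H^{\lm,\omega}\varphi)(x)=\sum_{y\sim x}\big(1+\lm\theta^\omega(x,y)\big)\varphi(y)+\big(v^\per(x)+\lm v_x^\omega\big)\varphi(x),
\]
where $\theta(x,\dot x)=\theta(\dot x,x)=\theta_x$. If $\theta\equiv0$, we allow all $\lm\ge0$. Our assumption on the disorder is:
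\begin{itemize}
\item[(P)] The random variables $v_x,\theta_x$, $x\in V$, are independent and take values in $[-1,1]$. The laws of $v_x$ and of $\theta_x$ depend only on the label of $x$.
\end{itemize}

\subsection{Main results}

\begin{thm}\label{t:main}
There is $\lm_0>0$, depending only on $M$ and $v^\per$, such that for all $\lm\le\lm_0$ and all $(v,\theta)$ satisfying $\mathrm{(P)}$ the entire spectrum of $H^{\lm,\omega}$ is almost surely purely absolutely continuous.
\end{thm}

\begin{thm}\label{t:regular}
Let $K\ge2$ and let $T$ be the adjacency matrix of the rooted tree with branching number $K$ or of the $(K+1)$-regular tree. Let $H^{\lm,\omega}=T+\lm v^\omega$ with independent, identically distributed $v_x\in[-1,1]$.
\begin{itemize}
\item[(a)] If $\lm\le (K-1)^2/(K+1)$, then almost surely there is no singular spectrum in $\{|E|<K+1-\lm\}$. If $\lm\le\Delta_K$, then almost surely the entire spectrum is purely absolutely continuous.
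\item[(b)] If $\lm>\Delta_K$ and $K+1-\lm<E_1<2\sqrt K+\lm$, then for some law of $v_x$ with a bounded density the interval $[E_1,2\sqrt K+\lm]$ almost surely belongs to the spectrum and carries only point spectrum.
\end{itemize}
\end{thm}

The conditions (P1) and (P2) of \cite{KLW2} are weaker than (P). They hold if the restrictions of $(v,\theta)$ to disjoint forward trees are independent and the law of the restriction to $\T_x$ depends only on the label of $x$. In this generality Theorem~\ref{t:main} is false, even within $\sigma(T)$.

\begin{thm}\label{t:counter}
Let $T$ be the adjacency matrix of the binary tree. For every $\lm\in(0,1)$ there is a potential $v$ satisfying $\mathrm{(P1)}$ and $\mathrm{(P2)}$ such that $2\sqrt2\in\sigma(T)$ is almost surely an eigenvalue of $T+\lm v^\omega$.
\end{thm}

\begin{Remark}
(a) In comparison with \cite[Theorem~1]{KLW2}, Theorem~\ref{t:main} has no exceptional set and $I=\R$. Even on regular trees it goes beyond \cite{DS} for bounded disorder: it allows singular laws and random hopping terms, and $\lm_0$ does not depend on the laws.

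(b) The threshold $\Delta_K$ is optimal for the class of all laws on $[-1,1]$. We do not determine the threshold of an individual law.

(c) Assumption (M1) cannot be dropped. Let $M=\left(\begin{smallmatrix}0&2\\3&0\end{smallmatrix}\right)$, let $o$ carry the first label, let $v^\per=v=0$ and put $t_x=1+\lm\theta_x$. Set $\psi(o)=1$ and $\psi=0$ on the second label. For $x$ with the first label, $y\in S_x$ and $u\in S_y$ set $\psi(u)=-t_y\psi(x)/(3t_u)$. Then $H^{\lm,\omega}\psi=0$, and $\psi\in\ell^2(V)$ for small $\lm$.
\end{Remark}

Section~\ref{s:crit} states a criterion that is valid at any strength of the disorder and outlines its proof. The ingredients are established in Sections~\ref{s:limit}--\ref{s:amp}. Section~\ref{s:proofs} proves the criterion, Theorem~\ref{t:main} and Theorem~\ref{t:regular}(a). Section~\ref{s:opt} proves Theorem~\ref{t:regular}(b) and Theorem~\ref{t:counter}.

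\section{A criterion for the absence of singular spectrum}\label{s:crit}

\subsection{Basic properties of the Green function}
Let $w_x,t_x$, $x\in V$, be independent random variables whose laws depend only on the label. For the label $j$ we denote their supports by $\cW_j\subset\R$ and $\cT_j\subset(0,\infty)$. We assume that these sets are compact and put $\tau_j=\max\cT_j$. For quantities that depend only on the label we use vertices and labels interchangeably as indices. A configuration is \emph{admissible} if $w_x\in\cW_x$ and $t_x\in\cT_x$ for all $x$. The disorder is \emph{nontrivial} if at least one of the laws is not a point mass. We study
\[
(H\varphi)(x)=t_x\varphi(\dot x)+w_x\varphi(x)+\sum_{y\in S_x}t_y\varphi(y),
\]
where the first term is absent at the root.

Let $H_x$ be the restriction of $H$ to $\ell^2(V_x)$. For $z$ in the upper half plane $\h$ put
\[
G_x(z)=\langle\delta_x,(H-z)^{-1}\delta_x\rangle,\qquad
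g_x(z)=t_x^2\langle\delta_x,(H_x-z)^{-1}\delta_x\rangle .
\]
The Schur complement formula gives the recursion
\begin{equation}\label{e:rec}
g_x=-\frac{t_x^2}{D_x},\qquad D_x=z-w_x+\sum_{y\in S_x}g_y,
\end{equation}
and hence
\begin{equation}\label{e:im}
\Im g_x=\frac{|g_x|^2}{t_x^2}\Big(\Im z+\sum_{y\in S_x}\Im g_y\Big).
\end{equation}
As in \cite{FHS,KLW2}, we measure the distance to the boundary of $\h$ hyperbolically. We use
\[
\varrho(g)=\frac{1+|g|^2}{\Im g},\qquad\text{which satisfies }\varrho(-1/g)=\varrho(g).
\]
Since $-1/G_x-D_x$ has nonnegative imaginary part,
\begin{equation}\label{e:G}
|G_x|\le\frac1{\Im D_x}\le\min_{y\in S_x}\varrho(g_y).
\end{equation}
We will repeatedly use the following form of the zero-one law in \cite[Lemma~4.1]{AW2}.

\begin{lemma}\label{l:01}
If $p\in[0,1]^\A$ and $p_x\le\prod_{y\in S_x}p_y$ for all $x$, then $p\equiv0$ or $p\equiv1$.
\end{lemma}
\begin{proof}
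We have $\max p\le(\max p)^2$. If $p_x=1$, then $p=1$ on $\T_x$, which contains all labels.
\end{proof}

\subsection{The criterion}
We need two deterministic properties of an energy.

\begin{definition}
(a) We call $E\in\R$ a \emph{decay energy} if there are $C,\mu>0$ such that, for every admissible configuration and every $x$, the equation $H_xf=Ef$ has a solution $f:V_x\to\R$ with
\[
f(x)=1,\qquad |f(y)|\le Ce^{-\mu\dist(x,y)}.
\]
The solution is not required to be square summable.

(b) We call $E$ \emph{confined} if there are compact sets $Z_j\subset[-\tau_j,\tau_j]$, $j\in\A$, with nonempty interior such that the following holds. For all $x\in V$, $w\in\cW_x$, $t\in\cT_x$ and $\xi_y\in Z_y$, $y\in S_x$, the number $a=E-w+\sum_{y\in S_x^*}\xi_y$ satisfies
\[
|a|\ge2\tau_x\qquad\text{and}\qquad -\frac{t^2}{a+\xi_{x'}}\in Z_x .
\]
We then call $(E,Z)$ a \emph{confining pair}.
\end{definition}

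\begin{thm}\label{t:crit}
Let $I$ be an open set of decay energies. Then $H$ has almost surely no singular spectrum in $I$. If the disorder is nontrivial and $E\in I$ is not confined, then there is $\eps>0$ such that
\begin{equation}\label{e:moments}
\sup_{z\in\h,\ |z-E|<\eps}\ \max_{j\in\A}\ \EE\big(\varrho(g_j(z))^p\big)<\infty\qquad\text{for all }p\ge1 .
\end{equation}
\end{thm}

\subsection{Strategy of the proof}
Confined energies carry no singular spectrum for deterministic reasons (Section~\ref{s:conf}). At the other energies we show that real solutions of \eqref{e:rec} are unstable under small imaginary perturbations. This point of view goes back to \cite{AAT}. That the instability is caused by resonances and is governed by an $\ell^1$ condition is the insight of \cite{AW2}. Our proof does not use the criterion of \cite{AW2}. It has three steps.

First, the tails of $\varrho(g_x(z))$ are controlled by a single scale $s(z)$. If \eqref{e:moments} fails, then $s(z_m)\to\infty$ along a sequence $z_m\to E$. We pass to a limit $(X_x,r_x)$ of $(g_x,\varrho(g_x)/s)$ and show that $X_x$ is real and has no atoms, and that $0<r_x<\infty$ (Section~\ref{s:limit}). Compactness arguments of this type were used in \cite{ASW,JLW} in the limit of vanishing disorder. Here the disorder is fixed.

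Secondly, $X_x$ has a density, however singular the disorder may be (Section~\ref{s:reg}). By \eqref{e:rec}, a sum of independent variables $X_y$ is not much more spread out than its summands, so Freiman's theorem applies.

Thirdly, pairing the real solution with the function $f$ gives an $\ell^1$ lower bound. It implies that the expected number of paths along which imaginary parts are doubled is large (Section~\ref{s:amp}). A first moment argument then shows that $r_x=0$ with positive probability, which is a contradiction.

In Sections~\ref{s:limit}--\ref{s:amp} the disorder is nontrivial. The constants $c,C>0$ may change from line to line.

\section{The limit process}\label{s:limit}

\subsection{A tail estimate}
Let
\[
F_z(s)=\max_{j}\PP\big(\varrho(g_j(z))>s\big),\qquad s(z)=\min\Big\{s\ \Big|\ F_z(s)\le\frac1{2(d+1)}\Big\}.
\]
The next lemma uses two generations of the tree, as does \cite{KLW2}. Related inequalities for distribution functions appear in \cite{AW3}.

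\begin{lemma}\label{l:tail}
For $z$ in a bounded subset of $\h$ there is $C>1$ such that $F_z(C^ks(z))\le2^{-2^k}$ for all $k\in\N_0$. In particular, $\EE(\varrho(g_j(z))^p)\le C_p\,s(z)^p$ for all $p\geq 1$.
\end{lemma}
\begin{proof}
By \eqref{e:rec},
\begin{equation}\label{e:rho}
\varrho(g_x)\le C\varrho(D_x)\le C\sum_{y\in S_x}\frac{1+|g_y|^2}{\sum_{u\in S_x}\Im g_u}.
\end{equation}
We have $1/\sum_{u\in S_x}\Im g_u\le\min_{u\in S_x}\varrho(g_u)$. By \eqref{e:im} we also have $|g_y|^2/\Im g_y\le C\min_{u\in S_y}\varrho(g_u)$. Hence
\[
\varrho(g_x)\le C\max_{y\in\{x\}\cup S_x}\ \min_{u\in S_y}\varrho(g_u).
\]
Each minimum is taken over at least two independent variables. Thus $F_z(Cs)\le(d+1)F_z(s)^2$ for all $s$, and the claim follows by iteration.
\end{proof}

\subsection{Construction of the limit}\label{ss:constr}
Suppose that $z_m\to E\in\R$ and $s_m:=s(z_m)\to\infty$. Along a subsequence, the processes
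\[
\big(w_x,\,t_x,\,g_x(z_m),\,\varrho(g_x(z_m))/s_m\big)_{x\in V}
\]
converge in law to a process $(w_x,t_x,X_x,r_x)_{x\in V}$, the \emph{limit process}. Here $r_x\in[0,\infty]$, and $X_x$ lies in the compact space $\h\cup\Rh$, where $\Rh=\R\cup\{\infty\}$. Let $\nu_x$ be the law of $X_x$.

The restrictions of the limit process to disjoint forward trees are independent of each other and of the variables $w,t$ outside these trees. Their laws depend only on the labels. If at most one $X_y$, $y\in S_x$, is infinite, then by continuity
\begin{equation}\label{e:real}
X_x=-\frac{t_x^2}{E-w_x+\sum_{y\in S_x}X_y}.
\end{equation}
By Lemma~\ref{l:tail}, $r_x<\infty$ almost surely. By the definition of $s(z)$, we have $\PP(r_j\ge1)>0$ for some $j$. Finally, $r_x>0$ implies $X_x\in\Rh$.

\begin{prop}\label{p:limit}
Almost surely $X_x\in\R\setminus\{0\}$ and $0<r_x<\infty$ for all $x$. The laws $\nu_j$ have no atoms.
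\end{prop}

\subsection{Exclusion of atoms}
We call $x$ \emph{regular} if $r_x>0$ and $X_x\neq\infty$, and \emph{polar} if $r_x>0$ and $X_x=\infty$. We call $x$ \emph{atomic} if it is regular and $X_x$ is an atom of $\nu_x$. Put
\[
\alpha_x=\PP(x\text{ is polar}),\qquad\beta_x=\PP(x\text{ is atomic}),\qquad\gamma_x=1-\alpha_x-\beta_x.
\]

\begin{lemma}\label{l:types}
Almost surely, all $y\in S_x$ are regular if $x$ is polar, or if $r_x>0$ and no $y\in S_x$ is polar. Moreover,
\begin{equation}\label{e:abc}
\alpha_x\le\prod_{y\in S_x}\beta_y,\qquad
\gamma_x\ge\prod_{y\in S_x}(1-\alpha_y)-\prod_{y\in S_x}\beta_y .
\end{equation}
\end{lemma}
\begin{proof}
By Skorokhod's theorem we may assume almost sure convergence. Since $r_y<\infty$, the quantity $s_m\Im g_y$ converges to $(1+|X_y|^2)/r_y$, which is finite exactly if $y$ is regular.

If $x$ is polar, then $D_x\to0$ and $s_m\Im D_x=(1+|D_x|^2)s_m/\varrho(D_x)$ stays bounded. So all $y\in S_x$ are regular.

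Now suppose that no $y\in S_x$ is polar and that one of them is not regular. Then $s_m\sum_{u\in S_x}\Im g_u\to\infty$. Divide \eqref{e:rho} by $s_m$. The terms with $X_y\ne\infty$ tend to zero. A term with $X_y=\infty$ is at most $\varrho(g_y)/s_m$, which tends to $r_y=0$. Hence $r_x=0$. This proves the first statement.

Suppose that all $y\in S_x$ are regular and that $x$ is polar or atomic. Then the right hand side of \eqref{e:real} lies in a fixed countable set. So each $X_y$ lies in a countable set determined by variables independent of $X_y$. Almost surely on this event, $X_y$ is therefore an atom of $\nu_y$. Together with the first statement this gives \eqref{e:abc}.
\end{proof}

By (M1) and \eqref{e:abc} we have $\alpha_x\le\beta_x$, and so $\alpha_x\le1/2$.

\begin{lemma}\label{l:alt}
We have $\alpha\equiv0$ or $\gamma\equiv0$.
\end{lemma}
\begin{proof}
Assume $\gamma\not\equiv0$. By \eqref{e:abc}, $\gamma_x>0$ whenever $\gamma_y>0$ for some $y\in S_x$. So all $\gamma_x$ are positive by (M2). Let $x$ maximize $\alpha_x/\gamma_x$ and suppose that $\alpha_x>0$. In this proof, sums and products run over $y\in S_x^*$. Put $A=\prod(1-\alpha_y)$ and $B=\prod\beta_y$. As $x'$ has the label of $x$, \eqref{e:abc} reads
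\[
\alpha_x\le\beta_xB,\qquad\gamma_x(1-A)\ge\beta_x(A-B).
\]
In particular $B>0$. Using $1-\alpha_y=\beta_y+\gamma_y$ and $\beta_y<1$, we obtain the contradiction
\[
\gamma_x(1-A)\ge\alpha_x\Big(\frac AB-1\Big)\ge\alpha_x\sum\frac{\gamma_y}{\beta_y}>\alpha_x\sum\gamma_y\ge\gamma_x\sum\alpha_y\ge\gamma_x(1-A).\qedhere
\]
\end{proof}

To exclude the second alternative we use that $g_x(z_m)$ is a function of the disorder. The argument is modeled on the notion of bivariate uniqueness \cite{AB}.

\begin{lemma}\label{l:coupling}
We have $\gamma\not\equiv0$.
\end{lemma}
\begin{proof}
Suppose that $\gamma\equiv0$. Then all $\nu_j$ are purely atomic and $\nu_j(\{\infty\})=\alpha_j\le1/2$. They are not all point masses. Otherwise all $X_x$ would be finite constants, and \eqref{e:real} would force the independent variables $w_x$ and $t_x$ to be constant.

For $0\le\kappa<1/2$ define a nonnegative irreducible matrix $P_\kappa$ on $\R^\A$ by
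\[
(P_\kappa e)_x=\sum_{y\in S_x}e_y\prod_{u\in S_x\setminus\{y\}}(1-\alpha_u-\kappa).
\]
We claim that $P_0$ has spectral radius greater than one. If $\alpha\equiv0$, this holds since $P_0=M$. Otherwise we use $\prod_{u\in S_x}(1-\alpha_u)\ge\alpha_x$, which follows from \eqref{e:abc}, to get
\[
(P_0\alpha)_x\ge\alpha_x\Big(1-\sum_{y\in S_x^*}\alpha_y\Big)+\sum_{y\in S_x^*}\frac{\alpha_y}{1-\alpha_y}\prod_{u\in S_x}(1-\alpha_u)\ge\alpha_x .
\]
The last inequality is strict if $\alpha_y>0$ for some $y\in S_x^*$, and every label occurs in some $S_x^*$. Pairing with the left Perron--Frobenius vector proves the claim. We fix $\kappa>0$ such that $P_\kappa$ still has spectral radius greater than one.

For $\ell\in[0,\infty)$ we construct a second copy of the disorder on $\T_x$. Independently for each vertex at distance $n$ from $x$, we keep $(w,t)$ with probability $\min\{1,(\ell-n)_+\}$ and resample it otherwise. Let $\tilde g_x$ be the resulting value of $g_x$. Let $\Phi_m(\ell)$ be the maximum over the labels of the expected chordal distance between $g_x(z_m)$ and $\tilde g_x(z_m)$. The function $\Phi_m$ is continuous. It tends to zero as $\ell\to\infty$, because $g_x(z_m)$ is continuous in the configuration for the product topology. Moreover $\lim_m\Phi_m(0)>0$, because some $\nu_j$ is not a point mass.

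Hence, for small $\delta>0$ and large $m$, there is a largest $\ell_m$ with $\Phi_m(\ell_m)=\delta$. Along a subsequence, the joint laws at the parameters $\ell_m+n$ converge for all $n\in\N_0$ to couplings $(X,\tilde X)$ of $\nu_j$ with itself. Let $e^{(n)}_j$ be the probability that $X\ne\tilde X$ in the $n$-th coupling. Then $e^{(0)}\ne0$. In all these couplings the expected distance is at most $\delta$. Since each $\nu_j$ gives mass at least $1-\kappa/4$ to a finite set, we can choose $\delta$ so small that $e_j^{(n)}\le\kappa$ for all $j$ and $n$.

At the parameter $\ell+1$ the two copies agree at $x$, and the trees $\T_y$, $y\in S_x$, are coupled independently with parameter $\ell$. If $X_y\ne\tilde X_y$ for one $y\in S_x$ and $X_u=\tilde X_u\ne\infty$ for all other $u\in S_x$, then $X_x\neq\tilde X_x$ by \eqref{e:real}. Therefore $e^{(n+1)}\ge P_\kappa e^{(n)}$. So $e^{(n)}$ is unbounded, which is a contradiction.
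\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:limit}]
By Lemmas~\ref{l:alt} and~\ref{l:coupling}, $\alpha\equiv0$. By Lemma~\ref{l:types}, the vector $p_x=\PP(r_x>0)$ then satisfies the assumption of Lemma~\ref{l:01}. It is not zero, so almost surely all vertices are regular. Now \eqref{e:abc} gives $\beta_x\le\prod_{y\in S_x}\beta_y$. As $\gamma\not\equiv0$, Lemma~\ref{l:01} yields $\beta\equiv0$.
\end{proof}

\section{Regularity of the limit laws}\label{s:reg}
In this section $D_x$ denotes the denominator in \eqref{e:real}. Let $\m(d\xi)=\pi^{-1}(1+\xi^2)^{-1}d\xi$ be the Cauchy distribution.

\begin{prop}\label{p:reg}
Each $\nu_j$ is absolutely continuous, and $d\nu_j/d\m\in L^p(\m)$ for all $p<\infty$.
\end{prop}

\subsection{Absolute continuity}
We use the following combination of the Balog--Szemer\'edi--Gowers theorem and Freiman's theorem, see \cite[Chapters~2 and~5]{TV}. For every $c>0$ there is $C$ with the following property. If $A\subset\Z$ is finite and nonempty and $a_1+a_2=a_3+a_4$ has at least $c(\#A)^3$ solutions in $A$, then there is a set
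\begin{equation}\label{e:gap}
P=\Big\{b_0+\sum_{i=1}^kn_ib_i\ \Big|\ n_i\in\{0,\dots,L_i-1\}\Big\}\subset\Z
\end{equation}
with $k\le C$, $\prod_iL_i\le C\#A$ and $\#(A\cap P)\ge\#A/C$.

\begin{lemma}\label{l:ac}
Each $\nu_j$ is absolutely continuous.
\end{lemma}
\begin{proof}
For $n\in\N$ we call the intervals $[a/n,(a+1)/n)$ \emph{cells} and index them by $a\in\Z$. For a real random variable $Y$ let $Q_n(Y,N)$ be the largest probability that $Y$ lies in a union of at most $N$ cells. Let $N_n$ be the least integer $N$ with $\max_jQ_n(X_j,N)\ge1/4$. We pass to a subsequence of $n$ along which the limits
\[
q(Y)=\lim_{C\to\infty}\lim_{n\to\infty}Q_n(Y,CN_n),\qquad C\in\N,
\]
exist for the finitely many laws that occur below.

\emph{Claim 1: We have $q(X_y)=q(X_y+X_u)=1$ for distinct $y,u\in S_x$.}

Let $Y_1,Y_2$ be independent and let $S$ be a union of $N$ cells. A translate of $S$ meets at most $2N$ cells. So the probability that $Y_1+Y_2\in S$ while $Y_i$ lies in a cell of probability less than $\eps/N$ is at most $2\eps$. Hence
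\[
Q_n(Y_1+Y_2,N)\le Q_n(Y_1,N/\eps)\,Q_n(Y_2,N/\eps)+4\eps,
\]
and so $q(Y_1+Y_2)\le q(Y_1)q(Y_2)$. Conditioning on $t_x$ in $D_x=-t_x^2/X_x$ gives
\[
Q_n(X_x,N)\le Q_n(D_x,C_RN)+\PP(|D_x|>R)
\]
for all $R$. Thus $q(X_x)\le q(D_x)\le\prod_{y\in S_x}q(X_y)$. Since $\max_jq(X_j)\ge1/4$, Lemma~\ref{l:01} gives $q(X_j)=1$ for all $j$. Finally, $q(X_y+X_u)\ge q(D_x)=1$.

\emph{Claim 2: Some $\nu_j$ has an absolutely continuous component.}

By the minimality of $N_n$, the cells with $\nu_j$-mass greater than $1/N_n$ have total mass less than $1/4$. By Claim~1 there is $c>0$ such that, for large $n$, the cells with mass less than $c/N_n$ have total mass at most $1/4$. Let $A_j\subset\Z$ index the remaining cells. They have total mass at least $1/2$, and $N_n/2\le\#A_j\le N_n/c$.

Fix distinct $y,u\in S_x$. By Claim~1, $X_y+X_u$ lies in a union of $CN_n$ cells with probability at least $7/8$. Hence at least $N_n^2/8$ pairs in $A_y\times A_u$ have their sum in a set of $2CN_n$ integers. By the Cauchy--Schwarz inequality, $a_1+a_2=a_3+a_4$ has at least $cN_n^3$ solutions with $a_1,a_3\in A_y$ and $a_2,a_4\in A_u$. A second application, to $a_1-a_3=a_4-a_2$, gives $cN_n^3$ solutions in $A_y$ alone.

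Let $P$ be the set \eqref{e:gap} for $A_y$. Let $\nu^{(n)}$ be the restriction of $\nu_y$ to the cells indexed by $A_y\cap P$. Its mass is bounded below. Along a subsequence, $\nu^{(n)}$ converges weakly to a nonzero measure $\nu^*\le\nu_y$, the rank $k$ is constant, and $L_i$ and $L_i|b_i|/n$ converge in $[0,\infty]$ for each $i$.

Suppose that for each $i$ either $L_i$ is bounded or $L_i|b_i|/n\to0$. Then $\nu^{(n)}$ is carried by a bounded number of intervals whose lengths tend to zero. This is impossible, since $\nu_y$ has no atoms. So for some $i$ we have $L_i\to\infty$ and $L_i|b_i|\ge cn$. Let $J$ be a bounded open interval. Counting the tuples $(n_1,\dots,n_k)$ whose cell meets $J$, we find
\[
\nu^{(n)}(J)\le\frac{L_1\cdots L_k}{N_n}\cdot\frac1{L_i}\Big(1+\frac{n|J|+1}{|b_i|}\Big)\le C|J|+o(1).
\]
Hence $\nu^*$ is absolutely continuous, which proves Claim~2.

A convolution with an absolutely continuous factor is absolutely continuous. So the masses of the singular parts of the $\nu_j$ satisfy the assumption of Lemma~\ref{l:01}. By Claim~2 they vanish.
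\end{proof}

\subsection{Integrability of the densities}
\begin{proof}[Proof of Proposition~\ref{p:reg}]
Let $e(L)$ be the largest of the total masses of $(\nu_j-L\m)_+$. By Lemma~\ref{l:ac}, $e(L)\to0$ as $L\to\infty$. We say that an inequality between measures holds \emph{up to mass $\eps$} if it holds after adding a measure of mass $\eps$ to the right hand side.

Since $D_x$ contains two independent summands $X_y$, its law is at most $L\,d\xi$ up to mass $e(L)^2$. By \eqref{e:real}, it follows that $\nu_j\le CL\xi^{-2}d\xi$ up to mass $e(L)^2$ for all $j$.

If $|D_x|$ exceeds a suitable constant $C_0$, then $|X_y|\ge|D_x|/(2d)$ for some $y\in S_x$. For each $y$ we condition on the other summands and apply the last bound to $X_y$. This shows that on $\{|\xi|>C_0\}$ the law of $D_x$ is at most $CL\xi^{-2}d\xi$ up to mass $d\,e(L)^2$.

Altogether, the law of $D_x$ is at most $CL\m$ up to mass $(d+1)e(L)^2$. The same follows for $X_x$. Thus $e(CL)\le(d+1)e(L)^2$. By iteration, $e(L)$ decays faster than any power of $L$.
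\end{proof}

\section{Confined energies}\label{s:conf}

\subsection{Confined energies carry no singular spectrum}
\begin{prop}\label{p:conf}
There is a countable set $\mathcal N\subset\R$ such that the following holds for every admissible configuration and every $x$. No confined energy is an eigenvalue of $H_x$, and every confined energy in $\sigma(H_x)$ belongs to $\mathcal N$.
\end{prop}
\begin{proof}
We prescribe real \emph{boundary values} $g_u=\xi_u$ at the vertices $u\in V_x$ with $\dist(x,u)=n$ and solve \eqref{e:rec} towards $x$ at a real energy $E$. Let $H^{(n)}$ be the restriction of $H_x$ to the vertices at distance less than $n$ from $x$, with $w_y$ replaced by $w_y-\sum_{u\in S_y}\xi_u$ at distance $n-1$. If no $D_y$ vanishes, Gaussian elimination gives
\begin{equation}\label{e:det}
\det(E-H^{(n)})=\prod_yD_y,\qquad\langle\delta_x,(H^{(n)}-E)^{-1}\delta_x\rangle=-1/D_x .
\end{equation}
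If $(E,Z)$ is a confining pair and $\xi_u\in Z_u$, then $g_y\in Z_y$ and $|D_y|\ge\tau_y$ for all $y$.

\emph{Step 1: Eigenvalues.} Choose $q\in\R^\A$ and $\eps>0$ with $[q_j-\eps,q_j+\eps]\subset Z_j$. Take $\xi_u=q_u+s$ with $|s|\le\eps$. Put $R=(H^{(n)}-E)^{-1}$, $\varphi=R\delta_x$ and $h(s)=\varphi(x)$. Then $|h|\le1/\tau_x$. Let $Q$ be the multiplication by $\#S_y$ at distance $n-1$ from $x$ and by zero elsewhere. We have $h'=\langle\varphi,Q\varphi\rangle$ and $h'''=6\langle RQ\varphi,QRQ\varphi\rangle\ge0$. So $h'$ is convex, and $h'(0)\le1/(\eps\tau_x)$. Thus, for $s=0$, the norm of $\varphi$ on the sphere of radius $n-1$ is bounded uniformly in $n$.

Let $\psi\in\ell^2(V_x)$ satisfy $H_x\psi=E\psi$. The vector $(H^{(n)}-E)\psi$ is supported on that sphere and its norm tends to zero. Hence $\psi(x)=\langle\varphi,(H^{(n)}-E)\psi\rangle$ vanishes. The restrictions of $\psi$ to $V_y$, $y\in S_x$, then solve $H_y\psi=E\psi$. By induction, $\psi=0$.

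\emph{Step 2: Signs.} Fix a confining pair $(E,Z)$. We change one argument $\xi_y\in Z_y$ in one step of the recursion, so that the denominator changes from $D$ to $\tilde D\ne D$. The result changes by $t^2|D-\tilde D|/|D\tilde D|$. This is strictly less than $|D-\tilde D|$. Indeed, equality would require $D=-\tilde D=\pm\tau_x$. But $D=\pm\tau_x$ forces $a=\pm2\tau_x$ and $\xi_{x'}=\mp\tau_x$, so both $a$ and $\xi_{x'}$ would have changed.

By compactness, changes of size at least $\min_j\tau_j$ are reduced by a fixed factor in each step. So there is $N$ such that changing one boundary value at distance $N$ cannot change the sign of $D_x$. For a given configuration, this sign is therefore the same for all boundary values in $Z$ at distance $N$. By uniform continuity there is also $\delta>0$ with the following property. If the energy and boundary values in $Z$ at some distance $n\le N$ are moved by less than $\delta$, then $D_x$ keeps its sign. The numbers $N$ and $\delta$ depend only on $(E,Z)$.

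\emph{Step 3: Countability.} For $q\in\mathbb Q^\A$ let $\mathcal Z_q$ be the set of confining pairs with $q_j\in Z_j$ for all $j$. With the Hausdorff distance on the sets $Z_j$, it is a separable metric space. Every confining pair belongs to some $\mathcal Z_q$.

Let $(E,Z)\in\mathcal Z_q$, and let $(E_1,Z^1),(E_2,Z^2)\in\mathcal Z_q$ be $\delta$-close to it, with $E_1<E_2$. Take the boundary values $q$ at any distance $n$. By Step~2, applied in $\T_y$, each $D_y$ has the same sign at $E_1$ and at $E_2$. By induction from the boundary, each $D_y$ is continuous, increasing and free of zeros on $[E_1,E_2]$. By \eqref{e:det}, $H^{(n)}$ has no eigenvalue in this interval. Extended by a constant outside $[E_1,E_2]$, the operators $H^{(n)}$ converge strongly to $H_x$. Hence $\sigma(H_x)\cap(E_1,E_2)=\emptyset$.

So among the energies of the pairs that are $\delta$-close to $(E,Z)$, only the smallest and the largest can belong to any $\sigma(H_x)$. Countably many such neighborhoods cover $\mathcal Z_q$.
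\end{proof}

\subsection{A Doeblin condition at the other energies}
We return to the limit process. For $y\in V_x$ let $\Lambda_{x,y}$ be the random M\"obius transformation that expresses $X_x$ in terms of $X_y$. It is obtained by iterating \eqref{e:real} along the path from $y$ to $x$, with the values off the path held fixed. It is independent of the process on $\T_y$, and $\Lambda_{x,u}=\Lambda_{x,y}\Lambda_{y,u}$ for $u\in V_y$. We write $\|\Lambda\|$ for the operator norm of a matrix in $\mathrm{SL}_2(\R)$ that represents $\Lambda$.

\begin{lemma}\label{l:doeblin}
Suppose that $E$ is not confined. Then there are $j\in\A$, $N\in\N$ and $c_0\in(0,1)$ with the following property. If $x$ has label $j$ and $y$ arises from $x$ by $N$ steps $u\mapsto u'$, then
\[
\PP\big(\Lambda_{x,y}(\xi)\in B,\ \|\Lambda_{x,y}\|\le1/c_0\big)\ge c_0\,\m(B)
\]
for all $\xi\in\Rh$ and all Borel sets $B$. Moreover, every $\nu_k$ has full support.
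\end{lemma}
\begin{proof}
Let $U_k\subset\Rh$ be the open set of points near which $\nu_k$ dominates a positive multiple of $\m$. It is not empty, because the convolution of two densities is lower semicontinuous. Put $\phi_{a,t}(\xi)=-t^2/(a+\xi)$ and $a_x=E-w_x+\sum_{y\in S_x^*}X_y$. Then $X_x=\phi_{a_x,t_x}(X_{x'})$, where $a_x$, $t_x$ and $X_{x'}$ are independent. The set
\[
A_x=E-\cW_x+\sum_{y\in S_x^*}(U_y\cap\R)
\]
is open and nonempty. Near each of its points the law of $a_x$ dominates a multiple of Lebesgue measure. Since $X_x$ and $X_{x'}$ have the same law, $\phi_{a,t}(U_x)\subset U_x$ for all $a\in A_x$ and $t\in\cT_x$.

Suppose that $A_k\cap(-2\tau_k,2\tau_k)=\emptyset$ for all $k$. As $A_k$ is open, $|a|>2\tau_k$ for $a\in A_k$. So $\phi_{a,\tau_k}$ is hyperbolic, with attracting fixed point in $(-\tau_k,\tau_k)$. Hence $U_k\cap(-\tau_k,\tau_k)$ is not empty. This set is mapped into itself by all $\phi_{a,t}$ with $a\in A_k$ and $t\in\cT_k$. Its closure $Z_k$ thus shows that $E$ is confined, contrary to our assumption.

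So there are $j$ and $a\in A_j$ such that $\phi=\phi_{a,\tau_j}$ is elliptic. We equip $\Rh$ with a smooth metric for which $\phi$ is a rotation. For every $\xi\in\Rh$ the map
\[
(a_1,a_2)\mapsto\phi_{a_1,\tau_j}\phi_{a_2,\tau_j}(\xi)
\]
has nonzero derivative at $(a,a)$. To see this, vary $a_2$ if $\xi\ne\infty$ and $a_1$ if $\xi=\infty$. We restrict the random parameters to a small neighborhood of $(a,\tau_j)$. By compactness, there are $c,\eps>0$ such that the image of any $\xi$ after two steps has a law that dominates $c\,\m$ on the $\eps$-neighborhood of $\phi^2(\xi)$. After $2n$ steps it dominates $c_n\m$ on the $n\eps/2$-neighborhood of $\phi^{2n}(\xi)$, with $c_n>0$. For large $n$ this neighborhood is all of $\Rh$, which proves the inequality.

In particular, $\nu_j\ge c_0\m$. By (M2), each $X_x$ is the image of a variable with law $\nu_j$ under an independent M\"obius transformation. So it has full support.
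\end{proof}

\section{The amplification estimate}\label{s:amp}
The derivative of a M\"obius transformation $\Lambda$ in the spherical metric is
\[
\Lambda^\#(\xi)=\Lambda'(\xi)\,\frac{1+\xi^2}{1+\Lambda(\xi)^2}.
\]
It obeys the chain rule. By the singular value decomposition,
\begin{equation}\label{e:svd}
\Lambda^\#(\xi)=\big(\|\Lambda\|^2\sin^2\vartheta+\|\Lambda\|^{-2}\cos^2\vartheta\big)^{-1},
\end{equation}
where the angle $\vartheta=\vartheta(\xi)\in\R/\pi\Z$ is uniformly distributed under $\m$. The derivative $\Lambda_{x,y}'(X_y)$ is the product of $X_u^2/t_u^2$ over the path from $x$ to $\dot y$. Passing to the limit in \eqref{e:im} therefore gives
\begin{equation}\label{e:r}
r_x\le r_y/\Lambda_{x,y}^\#(X_y),\qquad y\in V_x .
\end{equation}

\begin{prop}\label{p:amp}
Let $E$ be a decay energy that is not confined. Then there are a vertex $x$ and a finite set $Y\subset V_x$ such that all $y\in Y$ have the label of $x$, their forward trees are disjoint, and
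\[
\sum_{y\in Y}\PP\big(\Lambda_{x,y}^\#(\xi)>2\big)\ge2\qquad\text{for all }\xi\in\Rh .
\]
\end{prop}
\begin{proof}
Let $j$, $N$ and $c_0$ be as in Lemma~\ref{l:doeblin}, and let $x$ have label $j$. Only $\T_x$ is involved, so we may assume $x=o$. We write $\Lambda_y=\Lambda_{o,y}$. The constants below do not depend on $n$.

\emph{Claim 1: We have $\sum_{|y|=n}\EE(\|\Lambda_y\|^{-1})\to\infty$ as $n\to\infty$.}

Let $\psi(y)$ be the product of $-X_u/t_u$ over the path from $o$ to $y$, with both ends included. By \eqref{e:real}, $(H-E)\psi=-t_o\delta_o$. Let $f$ be the decaying solution of $Hf=Ef$ with $f(o)=1$. Green's formula on the ball of radius $n-1$ gives
\[
t_o=\sum_{|y|=n}t_y\big(\psi(\dot y)f(y)-f(\dot y)\psi(y)\big)\le Ce^{-\mu n}\sum_{|y|=n}|\psi(\dot y)|\,(1+X_y^2)^{1/2}.
\]
We have $\psi(\dot y)^2=\Lambda_y'(X_y)$. Dividing by $(1+X_o^2)^{1/2}$ and taking expectations, we obtain
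\[
\sum_{|y|=n}\EE\big(\Lambda_y^\#(X_y)^{1/2}\big)\ge ce^{\mu n}.
\]
Let $p>2$ and let $p'$ be the dual exponent. By \eqref{e:svd}, the $L^{p'}(\m)$ norm of $(\Lambda^\#)^{1/2}$ is at most $C_p\|\Lambda\|^{-1+2/p}$. The variable $X_y$ is independent of $\Lambda_y$. So Proposition~\ref{p:reg} and two applications of H\"older's inequality give
\[
ce^{\mu n}\le C_p\sum_{|y|=n}\EE\big(\|\Lambda_y\|^{-1+2/p}\big)\le C_p\,d^{2n/p}\Big(\sum_{|y|=n}\EE\big(\|\Lambda_y\|^{-1}\big)\Big)^{1-2/p}.
\]
Choosing $p$ with $d^{2/p}<e^\mu$ proves Claim~1.

For each label we fix a forward path of positive length that leads to the label $j$. For $|y|=n$ let $\tilde y$ be the end of such a path starting at $y$. Let $y^*$ arise from $\tilde y$ by $N$ steps $u\mapsto u'$. Then $\Lambda_{y^*}=\Lambda_y\Xi\Theta$, where $\Xi=\Lambda_{y,\tilde y}$ and $\Theta=\Lambda_{\tilde y,y^*}$. The three factors are independent.

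\emph{Claim 2: We have $\PP(\Lambda_{y^*}^\#(\xi)>2)\ge c\,\EE(\|\Lambda_y\|^{-1})$ for all $\xi\in\Rh$.}

Put $R=2/c_0^2$. The map $\Xi$ begins with the translation by $X_u$ for a sibling $u$ of $\tilde y$. This variable is independent of the remaining factors and has full support. So $\|\Xi\|$ is unbounded. Hence there are $C_1,C_2$ such that both events
\[
\{\|\Xi\|\le C_1\}\qquad\text{and}\qquad\{2RC_1\le\|\Xi\|\le C_2\}
\]
have probability at least $c$. Given $\Lambda_y$, we use the first event if $\|\Lambda_y\|\ge\sqrt{2R}\,C_1$ and the second otherwise. On the chosen event, $\sqrt{2R}\le\|\Lambda_y\Xi\|\le C_2\|\Lambda_y\|$. By \eqref{e:svd}, the set $B=\{(\Lambda_y\Xi)^\#>R\}$ then satisfies $\m(B)\ge c/\|\Lambda_y\|$. If $\Theta(\xi)\in B$ and $\|\Theta\|\le1/c_0$, then $\Lambda_{y^*}^\#(\xi)>Rc_0^2=2$. So Claim~2 follows from Lemma~\ref{l:doeblin}.

The proposition follows with $Y=\{y^*\mid|y|=n\}$ for large $n$.
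\end{proof}

\section{Proof of the absolute continuity results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Let the disorder be nontrivial and let $E\in I$ not be confined. Suppose that \eqref{e:moments} fails for every $\eps$. By Lemma~\ref{l:tail}, $s(z_m)\to\infty$ along some sequence $z_m\to E$. Consider the limit process, and let $x$ and $Y$ be as in Proposition~\ref{p:amp}. Put $\kappa=(\#Y)^{-2}\le1/4$. We claim that for every $s>0$
\begin{equation}\label{e:halve}
\PP(r_x\le s)\ge\kappa\quad\Longrightarrow\quad\PP(r_x\le s/2)\ge\kappa .
\end{equation}
Indeed, $X_x$ has no atoms, so there is a Borel set $B\subset\R\times[0,s]$ with $\PP((X_x,r_x)\in B)=\kappa$. The events $B_y=\{(X_y,r_y)\in B\}$, $y\in Y$, are independent and have probability $\kappa$. By \eqref{e:r}, we have $r_x\le s/2$ on $B_y\cap\{\Lambda_{x,y}^\#(X_y)>2\}$. The pairs $(X_y,r_y)$ have a common law, and $(X_y,r_y)$ is independent of $\Lambda_{x,y}$. So Bonferroni's inequality and Proposition~\ref{p:amp} give
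\[
\PP(r_x\le s/2)\ge\sum_{y\in Y}\PP\big(B_y\cap\{\Lambda_{x,y}^\#(X_y)>2\}\big)-(\#Y)^2\kappa^2\ge2\kappa-\kappa .
\]
This proves \eqref{e:halve}. Its hypothesis holds for large $s$, since $r_x<\infty$. Iterating, we get $\PP(r_x=0)\ge\kappa$, which contradicts Proposition~\ref{p:limit}. Hence \eqref{e:moments} holds.

By \eqref{e:G}, \eqref{e:moments} and Fatou's lemma, there is an open interval $J\ni E$ such that almost surely
\[
\liminf_{\eta\downarrow0}\int_J|G_y(E'+i\eta)|^2dE'<\infty\qquad\text{for all }y\in V.
\]
This implies that the spectral measures of all $\delta_y$ are absolutely continuous on $J$, see \cite[Theorem~4.1]{Kl}. Countably many such intervals cover the energies in $I$ that are not confined. By Proposition~\ref{p:conf}, the rest of $I\cap\sigma(H)$ is countable and contains no eigenvalue. So there is no singular spectrum in $I$.

If the disorder is trivial, then $g_{x'}=g_x$, and \eqref{e:im} gives $|g_x|\le t_x$. So $\delta_x$ is an absolutely continuous vector of $H_x$ for every $x$. In particular, the singular subspace of $H$ is orthogonal to $\delta_o$. On this subspace $H$ therefore acts as $\bigoplus_{y\in S_o}H_y$, so it is contained in the singular subspace of the direct sum. By induction it is orthogonal to all $\delta_x$.
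\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\Gamma_x(z)$ be the function $g_x(z)$ of the operator $T$. By \cite[Proposition~1]{KLW2}, see also \cite{KLW1}, there is a dense subset $\Sigma$ of $\sigma(T)$ on which all limits $\Gamma_x=\Gamma_x(E+i0)$ exist and lie in $\h$. We show that all energies close to $\Sigma$ are decay energies if $\lm$ is small. All constants are uniform in $E\in\Sigma$.

By \eqref{e:im} and (M1) we have $|\Gamma_x|\le1$, and then $|\Gamma_x|\ge c$ by \eqref{e:rec}. By \eqref{e:im} and (M2), all $\Im\Gamma_x$ are comparable. The numbers $|\Gamma_x|^2\Im\Gamma_y/\Im\Gamma_x$, $y\in S_x$, are therefore bounded below. There are at least two of them and their sum is one. So they are at most $\kappa^2$ for some $\kappa<1$.

Fix $x$ and put $\psi(\dot x)=1$, where $\dot o$ is an auxiliary vertex. For $y\in V_x$ let $\psi(y)$ be the product of $-\Gamma_u$ over the path from $x$ to $y$. Then $(T-E)\psi=0$ at all vertices of $V_x$. With $n=\dist(x,y)$ we have
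\[
|\psi(y)|\le C\kappa^n,\qquad|\Im\psi(y)|\le|\psi(y)|\sum_u\frac{\Im\Gamma_u}{|\Gamma_u|}\le C(n+1)\kappa^n\Im\Gamma_x,
\]
where the sum runs over the path. At $(\dot x,x)$ the real solutions $\Re\psi$ and $\Im\psi/\Im\Gamma_x$ take the values $(1,-\Re\Gamma_x)$ and $(0,-1)$. Hence any data in $[-1,1]^2$ at $(\dot x,x)$ extend to a real solution $f_0$ with $|f_0(y)|\le C(n+1)\kappa^n$. Fix $N\ge1$ such that this bound is at most $1/4$ for $n\ge N-1$.

Now let $|E'-E|<\eps$ and $\lm\le\eps\le1/2$, and consider any admissible configuration. We define $f$ with the same data, proceeding outwards through the vertices $y\in V_x$ with $\dist(x,y)<N$. We put $f=f_0$ on $S_y^*$ and determine $f(y')$ from the equation $((H-E')f)(y)=0$. Then $|f-f_0|\le C_N\eps$, and we fix $\eps$ with $C_N\eps\le1/4$. The data at $(\dot y,y)$ with $\dist(x,y)=N$ now lie in $[-1/2,1/2]^2$. We start with the data $(0,1)$ and repeat the construction, using linearity. This gives a solution of $H_xf=E'f$ with $f(x)=1$ and $|f(y)|\le C2^{-\dist(x,y)/N}$.

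So the open $\eps$-neighborhood $I$ of $\sigma(T)$ consists of decay energies. Since $\|H^{\lm,\omega}-T\|\le(d+2)\lm$, it contains $\sigma(H^{\lm,\omega})$ for $\lm\le\lm_0:=\eps/(d+3)$. Theorem~\ref{t:crit} finishes the proof.
\end{proof}

In the setting of Theorem~\ref{t:regular} we use the standard fact, see e.g.\ \cite{AW2}, that almost surely
\begin{equation}\label{e:spec}
\sigma(H^{\lm,\omega})=[-2\sqrt K,2\sqrt K]+\lm\operatorname{supp}v_o .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:regular}(a)]
We may assume that $w=\lm v$ is nontrivial, since $T$ has purely absolutely continuous spectrum. Let $a=K+1$, $b=K-1$, $\lm\le b^2/a$ and $|E|<a-\lm$. We show that $E$ is a decay energy by a small gain argument, as in control theory.

The curve $Ke^{-i\vartheta}+e^{i\vartheta}$ is an ellipse with semiaxes $a$ and $b$. With $s=\cos\vartheta$,
\[
|Ke^{-i\vartheta}+e^{i\vartheta}-(a-\lm)|^2-\lm^2=(1-s)\big(a^2(1-s)+b^2(1+s)-2a\lm\big)\ge0 .
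\]
So the closed discs of radius $\lm$ about $\pm(a-\lm)$ lie in the filled ellipse. By strict convexity, the closed disc of radius $\lm$ about $E$ lies in its interior. Thus $p(\zeta)=K-E\zeta+\zeta^2$ satisfies $|p|>\lm$ on the unit circle. As $|E|<K+1$, it has no zeros in the closed unit disc. Hence there are $R>1$ and $\kappa>R\lm$ such that $|p(\zeta)|\ge\kappa$ for $|\zeta|\le R$.

Put $f(\dot x)=0$, $f(x)=1$, and $f(u)=((E-w_y)f(y)-f(\dot y))/K$ for $y\in V_x$ and $u\in S_y$. Then $H_xf=Ef$. Let $f_n$ and $w_n$ be the values along a ray starting at $x$. As formal power series,
\[
\sum_nf_n\zeta^n=\frac1{p(\zeta)}\Big(K-\zeta\sum_nw_nf_n\zeta^n\Big).
\]
We truncate the sum on the right at $n=N$, which does not affect the coefficients up to order $N$. Parseval's identity on $|\zeta|=R$ shows that $A_N=(\sum_{n\le N}R^{2n}f_n^2)^{1/2}$ satisfies $\kappa A_N\le K+R\lm A_N$. So $|f_n|\le KR^{-n}/(\kappa-R\lm)$, and $E$ is a decay energy. For the rooted tree the first statement now follows from Theorem~\ref{t:crit}.

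On the $(K+1)$-regular tree, \eqref{e:G} and \eqref{e:moments} apply as before to the energies that are not confined. The operator is a finite rank perturbation of $\bigoplus_{y\in S_o}H_y$, and by \eqref{e:spec} its spectrum has no isolated points. So all confined energies in its spectrum belong to the countable set $\mathcal N$. Fix a confined $E\in\mathcal N$ and let $\Pi$ be the eigenprojection. By Proposition~\ref{p:conf}, an eigenfunction that vanishes at $o$ is zero. So $\Pi$ has trace at most one. Since $\EE\langle\delta_x,\Pi\delta_x\rangle$ does not depend on $x$, we conclude that $\Pi=0$ almost surely.

Finally, let $\lm\le\Delta_K$. Then $\lm\le b^2/a$ and $2\sqrt K+\lm\le K+1-\lm$. So only the two energies $\pm(2\sqrt K+\lm)$ remain. An eigenfunction for one of them would be extremal for the quadratic form of $T$. This is impossible, since $T$ has no eigenvalues.
\end{proof}

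\section{Proof of the optimality results}\label{s:opt}

\begin{proof}[Proof of Theorem~\ref{t:regular}(b)]
We follow Aizenman's fractional moment argument \cite{Aiz}. Let $\lm v_x=-\lm+\xi_x$. We take $\xi_x$ uniform on $[0,\delta]$ with probability $1-\delta$, and uniform on $[0,2\lm]$ with probability $\delta$. By \eqref{e:spec}, the spectrum contains $[E_1,2\sqrt K+\lm]$.

Let $G$ and $G^0$ be the resolvent kernels of $H^{\lm,\omega}$ and $T-\lm$ at $z\in\h$ with $\Re z\ge E_1$. The Neumann series shows that $|G^0(x,y)|\le C\gamma^{\dist(x,y)}$, where $\gamma$ is the smaller root of $K\gamma+1/\gamma=E_1+\lm$. Since $E_1+\lm>K+1$, we have $\gamma<1/K$. So there are $s\in(0,1)$ and $A$ such that $\sum_y|G^0(x,y)|^s\le A$ for all $x$ and $z$.

For every complex $a$,
\[
\EE\Big(\frac{\xi_y^s}{|\xi_y-a|^s}\Big)\le\delta^s\,\EE\Big(\frac1{|\xi_y-a|^s}\Big)+\frac{C\delta}{(1+|a|)^s}\le C\delta^s\,\EE\Big(\frac1{|\xi_y-a|^s}\Big).
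\]
As a function of $\xi_y$, the kernel $G(x,y)$ has the form $b/(\xi_y-a)$. The resolvent identity therefore gives
\[
\EE(|G(x,u)|^s)\le|G^0(x,u)|^s+C\delta^s\sum_y\EE(|G(x,y)|^s)\,|G^0(y,u)|^s .
\]
Choose $\delta$ with $CA\delta^s\le1/2$. Since $G$ is bounded for fixed $z$, iteration yields $\sum_u\EE(|G(x,u)|^s)\le2A$, uniformly in $z$. By monotone convergence, $\lim_{\eta\downarrow0}\sum_u|G(x,u;E+i\eta)|^2$ is almost surely finite for each $x$ and each $E\ge E_1$. As the law of $\xi_x$ is absolutely continuous, the Simon--Wolff criterion \cite{SW} shows that the spectrum in $[E_1,\infty)$ is almost surely pure point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $E=2\sqrt2$. We construct random \emph{states} $D_x\in\Rh$ and potentials $w_x=\lm v_x\in(-\lm,\lm)$ with
\begin{equation}\label{e:states}
D_x=E-w_x-\sum_{y\in S_x}1/D_y .
\end{equation}
If $D_y=0$ for some $y\in S_x$, we put $D_x=\infty$ and $w_x=0$.

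\emph{Step 1: A local rule.} The numbers $b_k=\sqrt2\,k/(k+1)$ satisfy $b_{k-1}=E-2/b_k$ and $b_0=0$. Choose $b>\sqrt2$ close to $\sqrt2$ and $R\in\N$ large, such that $w_*=E-b-2/b$ satisfies $|w_*|<\lm/2$ and $|E-2/b-b_R|<\lm$. Let $\mathcal D\subset\R$ be a locally finite set, unbounded in both directions, whose gaps are shorter than $\lm/2$. We require that it contain $b,b_0,\dots,b_R$ but not $1/b$.

Given nonzero states on $S_x$, we choose $D_x$, and thereby $w_x$, as follows. With probability $1-\delta$ we round $E-w_*-\sum_y1/D_y$ to $\mathcal D$, downwards if it is less than $1/b$ and towards $b$ otherwise. With probability $\delta$ we choose $D_x$ uniformly among the points of $\mathcal D$ for which \eqref{e:states} gives $|w_x|<\lm$. Since $1/D$ is bounded on $\mathcal D\setminus\{0\}$, this rule acts on a finite set of states.

\emph{Step 2: A stationary law.} Let $\delta=0$ and let the two forward neighbors have the states $b$ and $D$. The resulting state $h(D)$ is obtained by rounding $b+1/b-1/D$. We have $h(b)=b$, and the other finite states above $1/b$ move strictly towards $b$. States in $(0,1/b)$ decrease strictly, and $h(0)=\infty$. Negative states and $\infty$ are mapped into $[b,\infty)$. So some power of $h$ is constant and equal to $b$.

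The rule defines a polynomial map on probability vectors. For $\delta=0$ the point mass at $b$ is a fixed point, and the derivative there is nilpotent. In a suitable norm the map is thus a contraction near this point, also for small $\delta>0$. It has a fixed point $p_\delta$, which tends to the point mass at $b$ as $\delta\to0$. Put independent states with law $p_\delta$ on the $n$-th sphere and apply the rule towards the root. These laws are consistent in $n$. Kolmogorov's theorem gives a process on $\T$ that satisfies (P1) and (P2). For $\delta>0$ the transitions $b\to b_R\to\dots\to b_0$, with equal states at both forward neighbors, have positive probability. Hence $\PP(D_o=0)>0$.

\emph{Step 3: Eigenfunctions.} On the event $D_o=0$ put $\psi(o)=1$. For $y\in S_x$ put $\psi(y)=\psi(x)/D_y$ if $D_y\ne0$. If $D_y=0$, put $\psi(y)=-\psi(\dot x)/k$, where $k$ is the number of vertices in $S_x$ with state $0$. In this case $D_x=\infty$, so $x\ne o$ and $\psi(x)=0$. By \eqref{e:states}, $(T+w)\psi=E\psi$.

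Let $\chi(D)=D^{-2}$ for $D\neq0,\infty$, and $\chi(0)=\chi(\infty)=1$. Then $\psi(y)^2$ is at most the product of $\chi(D_u)$ over the path from $y$ to $o$. Read in this direction, the states form a Markov chain. Its transition matrix $Q_\delta$ converges to that of the map $h$ as $\delta\to0$. So the spectral radius of $(Q_\delta(D,\tilde D)\chi(\tilde D))_{D,\tilde D}$ converges to $b^{-2}<1/2$. The $n$-th sphere has $2^n$ vertices. For small $\delta>0$ it follows that $\psi\in\ell^2(V)$ almost surely on the event $D_o=0$.

By independence, almost surely there is a vertex both of whose forward neighbors have state $0$. The difference of the two corresponding functions $\psi$, extended by zero, is an eigenfunction of $T+\lm v$ with eigenvalue $2\sqrt2$.
\end{proof}

\end{document}
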